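\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\G}{\mathbb G}
\newcommand{\B}{\mathbb B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\dif}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\LSI}{\mathrm{LSI}}
\newcommand{\tp}{\tilde\pi}
\newcommand{\tL}{\tilde L}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp large deviations for random projections]{Sharp large deviation inequalities for high-dimensional random projections of convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be any isotropic log-concave random vector in $\R^n$ and let $Y$ be its projection onto a typical subspace of dimension $o(n/\log n)$. We show that the Cram\'er transform $\Lambda^*$ of $Y$ governs the large deviations of $Y$ from every set of probability $1/2$, with the exact constant. For each such set $A$ and each large $p$, the set $A+(1+o(1))\{\Lambda^*\le p\}$ has probability at least $1-e^{-p}$, and half-spaces show that this cannot be improved. This identifies the large deviation rate of the concentration function of $Y$ for every norm and at every speed. We also prove the infimum convolution conjecture of Lata{\l}a and Wojtaszczyk for typical projections of dimension up to $n/\log(en)$.
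\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Klartag's central limit theorem \cite{Klartag} says that a typical low-dimensional projection of an isotropic convex body is nearly Gaussian, whatever the body. Rare events behave differently, because their probabilities still depend on the body. Gantert, Kim and Ramanan \cite{GKR} made this precise for one-dimensional projections of $\ell_p^n$-balls. Alonso-Guti\'errez, Prochno and Th\"ale \cite{APT} then found large deviation principles for the Euclidean norm of projections of these balls onto random subspaces of high dimension. Later work related such principles to the Kannan--Lov\'asz--Simonovits (KLS) conjecture \cite{APT2} and extended them to random vectors whose Euclidean norm is known to satisfy a large deviation principle \cite{KLR}. These results concern particular statistics, and they need an explicit representation of the body or a large deviation hypothesis on it. The question behind them is what governs the rare events of a projection when both the body and the event are arbitrary.

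There is a natural candidate. For a centered random vector $Y$ and $p\geq1$ put
\[
\Lambda_Y(\theta):=\log\E e^{\langle\theta,Y\rangle},\qquad
\Lambda_Y^*(y):=\sup_\theta\,[\langle\theta,y\rangle-\Lambda_Y(\theta)],\qquad
\cC_p(Y):=\{\Lambda_Y^*\le p\}.
\]
The Cram\'er body $\cC_p(Y)$ describes the deviations of \emph{linear} functionals of $Y$ that have probability $e^{-p}$. For symmetric log-concave $Y$ and $p\ge2$ it is comparable to the centroid body $Z_p(Y)$, whose support function is $\theta\mapsto(\E|\langle\theta,Y\rangle|^p)^{1/p}$. Lata{\l}a and Wojtaszczyk \cite{LW} conjectured that, up to an absolute constant $C$, no event is worse than a linear one. That is, every symmetric log-concave $Y$ should satisfy
\begin{equation}\label{eq:CI}
\Pro(Y\in A)\ge\tfrac12\quad\Longrightarrow\quad
\Pro\big(Y\notin A+CZ_p(Y)\big)\le e^{-p}\,\Pro(Y\notin A)\qquad(p\ge2).
\end{equation}
They showed that this is equivalent to their infimum convolution conjecture, which asks that
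\begin{equation}\label{eq:IC}
\E\exp\Big(\inf_y\Big[f(y)+\Lambda_Y^*\Big(\frac{Y-y}{C}\Big)\Big]\Big)\cdot\E e^{-f(Y)}\le1
\end{equation}
for all bounded measurable $f$. They proved it for product measures and for $\ell_p^n$-balls.

The conjecture implies three statements that were established only very recently: the KLS conjecture \cite{BKL,SZ}, the logarithmic Sobolev inequality for subgaussian log-concave measures \cite{OAI}, and the comparison of weak and strong moments \cite{Zhang}. The first two are Euclidean, and the third bounds the moments of a norm. The conjecture itself concerns all sets and all norms.

We prove that typical projections of \emph{every} log-concave measure satisfy the conjecture, up to nearly full dimension, and that for them the unspecified constant can be replaced by $1+o(1)$. Throughout, $X$ is an isotropic log-concave random vector in $\R^n$, not necessarily symmetric, and $E$ is a Haar distributed $k$-dimensional subspace. All statements are quenched: we first fix $E$ and then consider the law of $Y:=P_EX$.

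\begin{thm}\label{thm:sharp}
There is an absolute constant $C$ with the following property. Let $\eps\in(0,1/2]$ and $1\le k\le\eps^Cn/\log(en)$. With probability at least $1-C\exp(-\eps^Cn/\log(en))$, the subspace $E$ is such that for all $p\ge\eps^{-C}$:
\begin{itemize}
\item[(i)] every Borel set $A\subset E$ with $\Pro(Y\in A)\ge1/2$ satisfies
\[
\Pro\big(Y\notin A+(1+\eps)\,\cC_p(Y)\big)\le e^{-p};
\]
\item[(ii)] every half-space $A\subset E$ with $\Pro(Y\in A)=1/2$ satisfies
\[
\Pro\big(Y\notin A+(1-\eps)\,\cC_p(Y)\big)\ge e^{-p}.
\]
\end{itemize}
\end{thm}

Thus half-spaces are asymptotically extremal on the scale of large deviations, as they are exactly for the Gaussian measure. The rate function, however, need not be Gaussian. If $X$ has independent symmetric exponential coordinates, then $Z_p(X)$ is comparable to $\sqrt p\,\B_2^n+p\,\B_1^n$, so $\cC_p(Y)$ contains vectors of length of order $p\sqrt{k/n}$. This is much larger than $\sqrt p$ once $p\gg n/k$. Theorem \ref{thm:sharp} covers the Gaussian regime, the regime that depends on the body, and the transition between them.

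To express this in terms of speeds and rate functions, let $X^{(n)}$ be isotropic and log-concave in $\R^n$, and let $Y^{(n)}$ be its projection onto a random subspace $E^{(n)}$ of dimension $k_n$. Given a norm $\|\cdot\|_{(n)}$ on $E^{(n)}$, put
\[
\alpha_n(t):=\sup_f\Pro\big(f(Y^{(n)})>\operatorname{Med}f(Y^{(n)})+t\big),\qquad
\mathcal I_n(t):=\inf_{\|y\|_{(n)}\ge t}\Lambda^*_{Y^{(n)}}(y).
\]
The supremum is over all $f$ that are $1$-Lipschitz for this norm.

\begin{cor}\label{cor:LDP}
Let $k_n=o(n/\log n)$. For almost every sequence of subspaces the following holds for all choices of norms and all speeds $s_n\to\infty$. If $\mathcal I_n(t)/s_n\to\mathcal I(t)$ for all $t>0$, then
\[
\lim_{n\to\infty}\frac1{s_n}\log\alpha_n(t)=-\mathcal I(t)
\]
at every continuity point $t$ of $\mathcal I$ with $0<\mathcal I(t)<\infty$.
\end{cor}

Our second main result gives the conjecture in its original form, for all $p\geq2$ and for sets of any probability at least $1/2$.

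\begin{thm}\label{thm:LW}
There are absolute constants $C,c>0$ with the following property. If $1\le k\le n/\log(en)$, then with probability at least $1-C\exp(-cn/\log(en))$ the subspace $E$ is such that $Y$ satisfies \eqref{eq:CI}. If $X$ is symmetric, then $Y$ also satisfies \eqref{eq:IC}.
\end{thm}

We do not settle the conjecture for $X$ itself, that is, for $k=n$. Nor do we know whether the logarithm in the range of $k$ is needed.

\medskip

The proofs realize $P_E$ as a composition of two random projections. The first goes to dimension $m\approx n/\log n$. We cover all but an $e^{-p}$-fraction of the mass by about $e^{\eps p}$ translates of one convex set. After the first projection and a small exponential tilt, the pieces are subgaussian with a dimension-free constant. A shear then shows that each piece, moved back to the origin, is close to the bulk of the measure in Euclidean transport distance. This separates a rare event into a translation, which carries the dependence on the body, and a Euclidean remainder. It already yields Theorem \ref{thm:LW}.

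The second projection makes the constant exact. Compressed to a random subspace, the Jacobian of the Langevin flow of a piece is nearly a multiple of the identity, even under an exponential change of measure. Hence on each piece no Lipschitz function deviates more than the linear ones do. The cost of the translation and the cost of the remainder then add up to a value of the Cram\'er transform.

We use the three recent theorems mentioned above and estimates of Brazitikos \cite{Bra} for centroid bodies. These are at present preprints, and we state exactly what we take from them. The idea of restricting a measure to a convex set in order to apply \cite{OAI} appears in \cite[Theorem 10.1]{Bra}, which is the closest earlier result known to us. It gives a logarithmic Sobolev inequality for sums of independent log-concave vectors on a convex set of large measure. Our covariance identity is of Helffer--Sj\"ostrand type, and the change of variables in Lemma \ref{lem:trace} is modeled on a standard device on Wiener space \cite{UZ}. The use of convexity along geodesics to improve a concentration inequality follows the philosophy of E.~Milman \cite{Milman}.

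\medskip

Section \ref{sec:prelim} collects notation and known results. Section \ref{sec:pieces} constructs the pieces, Section \ref{sec:aux} treats the second projection, and Section \ref{sec:proofs} contains the proofs of the main results.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

The letters $C,c,C_1,\ldots$ denote positive absolute constants, and the unnumbered ones may change from line to line. We write $|\cdot|$ for the Euclidean norm, $\B_E$ for the Euclidean unit ball of a subspace $E$, and $\G_{n,k}$ for the Grassmannian. The image of a measure $\pi$ under $P_E$ is $P_E\pi$. For a symmetric convex body $K$, $M^*(K)$ is the mean of its support function over the sphere. We put
\[
\ell:=\log(en),\qquad m:=\lfloor n/\ell\rfloor,\qquad Z_p:=Z_p(X),
\]
so that $Z_p(P_EX)=P_EZ_p$. We may assume that $n$ is large, since otherwise the probability bounds in the theorems are void. Minkowski sums of Borel sets are Lebesgue measurable, so measurability causes no difficulty.

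\subsection{Entropy and logarithmic Sobolev inequalities}

Let $H(\nu|\mu)$ be the relative entropy and $W_2$ the quadratic Wasserstein distance. We often use the inequality
\begin{equation}\label{eq:DV}
\int g\dif\nu\le H(\nu|\mu)+\log\int e^g\dif\mu .
\end{equation}
It implies that $\mu(B)\ge e^{-H(\nu|\mu)}$ if $\nu(B)=1$. It also implies that the barycenter of $\nu$ lies in $\cC_p(Y)$ if $\mu$ is the law of $Y$ and $H(\nu|\mu)\le p$. By convexity, $\cC_{tp}(Y)\subset t\,\cC_p(Y)$ for $t\ge1$.

We say that $\mu$ satisfies $\LSI(L)$ if
\[
H(\nu|\mu)\le\frac{L^2}{2}\int\Big|\nabla\log\frac{\mathrm d\nu}{\mathrm d\mu}\Big|^2\dif\nu\qquad\text{for all }\nu.
\]
The following facts can be found in \cite{BGL}. $\LSI(L)$ implies the Poincar\'e inequality with constant $L^2$, the bound $\log\int e^{\lambda f}\dif\mu\le L^2\lambda^2/2$ for centered $1$-Lipschitz $f$, and
\begin{equation}\label{eq:T2}
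W_2^2(\nu,\mu)\le2L^2H(\nu|\mu),\qquad H(\nu P_t|\mu)\le e^{-2t/L^2}H(\nu|\mu),
\end{equation}
where $P_t$ is the Langevin semigroup of $\mu$. The constants $L^2$ add under convolution. A log-concave density multiplied by a Gaussian density of covariance $hI$ satisfies $\LSI(\sqrt h)$.

\begin{proposition}[\cite{OAI}]\label{prop:OAI}
If $W$ is centered, has a log-concave density, and satisfies $\Lambda_W(\theta)\le a^2|\theta|^2/2$ for all $\theta$, then its law satisfies $\LSI(Ca)$.
\end{proposition}

We also need displacement convexity in normed spaces \cite{Ohta}. It is enough to know it for Lebesgue measure, since the potential of a log-concave measure is convex along segments.

\begin{proposition}\label{prop:displ}
Let $\mu$ have a log-concave density and let $\|\cdot\|$ be a smooth, strongly convex norm. Suppose that $(U,U')$ minimizes $\E\|U-U'\|^2$ among the couplings of two compactly supported, absolutely continuous laws $\nu,\nu'$. Then for $s\in[0,1]$ the law of $(1-s)U+sU'$ has entropy at most $(1-s)H(\nu|\mu)+sH(\nu'|\mu)$ relative to $\mu$.
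\end{proposition}

\subsection{Geometry of log-concave measures}

For $1\le p\le q$ one has $Z_p\subset Z_q\subset C(q/p)Z_p$ and $Z_p\subset Cp\,\B_2^n$; see \cite{BGVV}. By H\"older's inequality,
\begin{equation}\label{eq:bary}
\Pro(\cA)\ge e^{-q}\quad\Longrightarrow\quad\E[X\,|\,\cA]\in eZ_q .
\end{equation}

\begin{proposition}\label{prop:inputs}
Let $N$ be a seminorm on $\R^n$ and let $G$ be a standard Gaussian vector.
\begin{itemize}
\item[(a)] {\rm(\cite{BKL,SZ})} Every $1$-Lipschitz function $f$ satisfies $\operatorname{Var}f(X)\le C$.
\item[(b)] {\rm(\cite{EL}, combined with (a))} $\E N(X)\le C\sqrt\ell\,\E N(G)$.
\item[(c)] {\rm(\cite[Theorem 1.1]{Zhang})} For $p\ge1$, $(\E N(X)^p)^{1/p}\le\E N(X)+C\max_{Z_p}N$.
\item[(d)] {\rm(\cite[Theorem 7.1]{Bra})} For $1\le q\le n$,
\[
M^*(Z_q)\le C\big(\sqrt q+q\sqrt{\ell/n}\big),\qquad M^*(Z_q^\circ)\le C\big(q^{-1/2}+\sqrt{\ell/n}\big).
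\]
Moreover, for $t\ge C$ the body $Z_q$ can be covered by $\exp\big(Cqt^{-2}\log(e+nt^2/q)\big)$ Euclidean balls of radius $t\sqrt q$.
\end{itemize}
\end{proposition}

Taking $t^2=C\ell/\eps$ in (d), we see that for $\eps\in[1/n,1]$,
\begin{equation}\label{eq:net}
Z_q\text{ contains a }C\sqrt{\ell q/\eps}\text{-net with at most }e^{\eps q}\text{ points.}
\end{equation}

\subsection{Random subspaces}

A function on $\mathcal{SO}(m)$ that is $1$-Lipschitz for the Hilbert--Schmidt metric exceeds its mean by $s$ with probability at most $e^{-cms^2}$; see \cite{AGM}.

Let $K\subset\R^n$ be a symmetric convex body with $K\subset r\B_2^n$, and let $F\in\G_{n,m}$ be random. Since $m\le n/2$, with probability at least $1-Ce^{-cm}$ we have
\begin{equation}\label{eq:Mstar}
P_FK\subset C\big(M^*(K)+r\sqrt{m/n}\big)\B_F,\qquad K\cap F\subset CM^*(K)\,\B_F .
\end{equation}
The first inclusion is \cite[Theorem 7.7.1]{Ver}. The second is the low $M^*$-estimate \cite{AGM}.

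\section{A decomposition into subgaussian pieces}\label{sec:pieces}

\subsection{The first projection}

\begin{lemma}\label{lem:F}
With probability at least $1-Ce^{-cm}$, a random $F\in\G_{n,m}$ satisfies, for all integers $1\le q\le m$,
\begin{gather}
|P_Fx|\le C\big(\sqrt q+|x|/\sqrt\ell\big)\qquad(x\in Z_q),\label{eq:F1}\\
\sqrt q\,\B_F\subset CP_FZ_q.\label{eq:F2}
\end{gather}
\end{lemma}

\begin{proof}
For $q\le m$, Proposition \ref{prop:inputs}(d) gives $M^*(Z_q)\le C\sqrt q$ and $M^*(Z_q^\circ)\le C/\sqrt q$. The first inclusion in \eqref{eq:Mstar}, applied to $Z_q\cap\sqrt{\ell q}\,\B_2^n$, gives \eqref{eq:F1} for $|x|\le\sqrt{\ell q}$. Longer vectors are handled by scaling them down. The second inclusion, applied to $Z_q^\circ$, gives \eqref{eq:F2} by polarity. Finally, take a union bound over $q$.
\end{proof}

For the rest of this section we fix such a subspace $F$, a number $\eps\in[1/n,1/2]$ and an integer $1\le p\le m$. We write $\mu_F$ for the law of $P_FX$.

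For each integer $q\in[p,m]$, use \eqref{eq:net} to choose a $C\sqrt{\ell q}$-net $\mathcal V_q\subset Z_q$ with at most $e^q$ points. Define the seminorm
\[
N(x):=\frac{|P_Fx|}{\sqrt m}+\max_{p\le q\le m}\ \max_{v\in\mathcal V_q\setminus\{0\}}\frac{|\langle x,v\rangle|}{|v|\sqrt{\ell q}} .
\]
Clearly
\begin{equation}\label{eq:Nbound}
N(x)\le p^{-1/2}\big(|P_Fx|+|x|/\sqrt\ell\big).
\end{equation}

\begin{lemma}\label{lem:N}
We have $\E N(X)\le C$. If $q\ge p$, $x\in Z_q$ and $N(x)\le1$, then $|P_Fx|\le C\sqrt q$.
\end{lemma}

\begin{proof}
We have $\E|P_FX|\le\sqrt m$. For a standard Gaussian $G$, the maximum of $|\langle G,v\rangle|/(|v|\sqrt q)$ over all $q$ and $v$ exceeds $t$ with probability at most $\sum_{q\ge1}2e^{q-t^2q/2}$. So its mean is bounded, and the first claim follows from Proposition \ref{prop:inputs}(b).

For the second claim we may assume that $q$ is an integer. If $q>m$, use $|P_Fx|\le\sqrt m$. Otherwise take $v\in\mathcal V_q$ with $|x-v|\le C\sqrt{\ell q}$. If $v\ne0$, then
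\[
|v|\le\langle x,v\rangle/|v|+|x-v|\le C\sqrt{\ell q}.
\]
Hence $|x|\le C\sqrt{\ell q}$, and \eqref{eq:F1} applies.
\end{proof}

Put $R:=C_1/\sqrt\eps$, with $C_1$ sufficiently large, and $K_b:=\{x\in\R^n:N(x-b)\le R\}$. By Markov's inequality, $\Pro(X\in K_0)\ge3/4$. Let
\[
\nu_0:=\text{the law of }P_FX\text{ given }X\in K_0 .
\]
Then $\nu_0\le\frac43\mu_F$.

\begin{lemma}\label{lem:cover}
There is a set $\cN\subset CZ_p$ with $0\in\cN$ and at most $e^{\eps p}+1$ points such that
\[
\Pro\Big(X\notin\bigcup_{b\in\cN}K_b\Big)\le\frac12e^{-p}.
\]
Moreover, $|b|\le Cp$ and $N(b)\le Rp$ for all $b\in\cN$.
\end{lemma}

\begin{proof}
Apply Proposition \ref{prop:inputs}(c) to the seminorm $x\mapsto\inf_z[N(x-z)+\|z\|_{Z_p}]$. Its mean is at most $C$, and it is at most $1$ on $Z_p$. By Markov's inequality, outside an event of probability $e^{-2p}\le e^{-p}/2$ there is $z\in C_2Z_p$ with $N(X-z)\le C_2$.

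Let $\cN$ consist of the origin and a $C\sqrt{\ell p/\eps}$-net in $C_2Z_p$ given by \eqref{eq:net}. If $b\in\cN$ is closest to $z$, then $z-b\in2C_2Z_p$. So \eqref{eq:F1} and \eqref{eq:Nbound} give $N(z-b)\le C/\sqrt\eps$, and therefore $X\in K_b$. The last assertion follows from $Z_p\subset Cp\,\B_2^n$ and \eqref{eq:Nbound}.
\end{proof}

\subsection{Subgaussian estimates}

\begin{lemma}\label{lem:defect}
Let $b\in\cN$, let $S$ be a random variable with values in $[0,1]$, and let $\cA$ be an event with $\Pro(\cA)\ge e^{-9p}$ on which $N(X-Sb)\le2R$. Then the law $\omega$ of $W:=P_F(X-Sb)$ given $\cA$ satisfies
\begin{equation}\label{eq:defect}
\log\int e^{\langle\theta,w\rangle}\omega(\mathrm dw)\le\frac{a^2|\theta|^2}{2}+10p\qquad(\theta\in F),
\end{equation}
where $a:=C_3R$.
\end{lemma}

\begin{proof}
Fix a unit vector $u\in F$ and $q\ge p$. Suppose that $\cA':=\cA\cap\{\langle u,W\rangle>a\sqrt q\}$ has probability at least $e^{-q}$. Then $x:=\E[X-Sb\,|\,\cA']$ lies in $CZ_q$ by \eqref{eq:bary}, and $N(x)\le2R$ by convexity. Lemma \ref{lem:N} gives $|P_Fx|\le CR\sqrt q$. For large $C_3$ this contradicts $\langle u,x\rangle>a\sqrt q$.

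Hence $\omega(\langle u,w\rangle>a\sqrt q)\le e^{9p-q}$ for $q\geq p$, and this is trivial for $0\le q\le p$. Integration gives
\[
\int e^{\langle u,w\rangle_+^2/(2a^2)}\,\omega(\mathrm dw)\le1+e^{9p}\le e^{10p}.
\]
Now use $t\langle u,w\rangle\le\langle u,w\rangle_+^2/(2a^2)+a^2t^2/2$ for $t\ge0$.
\end{proof}

The additive term in \eqref{eq:defect} can be removed by a tilt that changes entropies very little.

\begin{lemma}\label{lem:tilt}
Let $\omega$ be a compactly supported probability measure on $F$ with a log-concave density that satisfies \eqref{eq:defect}, and let $\eta\in(0,1/2]$. There is a log-concave probability measure $\omega^*$, equivalent to $\omega$ with bounded log-density, that satisfies $\LSI(Ca/\eta)$ and
\begin{equation}\label{eq:compare}
|H(\nu|\omega^*)-H(\nu|\omega)|\le\eta H(\nu|\omega)+C\eta p
\end{equation}
for every $\nu$ of finite entropy.
\end{lemma}

\begin{proof}
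Let $\Lambda$ denote the left-hand side of \eqref{eq:defect} and put $\gamma:=a^2/\eta^2$. Let $\theta_*$ maximize $\Lambda(\theta)-\gamma|\theta|^2/2$, and define
\[
\omega^*(\mathrm dw):=e^{\langle\theta_*,w\rangle-\Lambda(\theta_*)}\,\omega(\mathrm dw).
\]
By maximality,
\[
\Lambda(\theta_*+\theta)-\Lambda(\theta_*)\le\gamma\langle\theta_*,\theta\rangle+\gamma|\theta|^2/2\qquad(\theta\in F).
\]
So $\omega^*$ has barycenter $\gamma\theta_*$, and Proposition \ref{prop:OAI} applies to its centered translate.

The maximum is nonnegative. Thus $\Lambda(\theta_*)\ge0$, and \eqref{eq:defect} gives $|\theta_*|\le C\eta\sqrt p/a$. Consequently $\Lambda(\pm\theta_*/\eta)\le Cp$, and $\Lambda(\theta_*)\le C\eta p$ by convexity. Finally,
\[
H(\nu|\omega^*)-H(\nu|\omega)=\Lambda(\theta_*)-\int\langle\theta_*,w\rangle\dif\nu .
\]
By \eqref{eq:DV}, the integral is at most $\eta(H(\nu|\omega)+Cp)$ in absolute value.
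\end{proof}

The next lemma compares different pieces. A shear places both of them inside a single subgaussian log-concave measure.

\begin{lemma}\label{lem:shear}
Let $b\in\cN$ and let $D\subset K_b$ satisfy $\Pro(X\in D)\ge e^{-8p}$. Then the law $\nu$ of $P_F(X-b)$ given $X\in D$ satisfies $W_2(\nu,\nu_0)\le Ca\sqrt p$.
\end{lemma}

\begin{proof}
Let $S$ be uniform on $[0,1]$ and independent of $X$. Put $W:=P_F(X-Sb)$ and $\cA:=\{N(X-Sb)\le2R\}$. Since $N(b)\le Rp$, the event $\cA$ contains
\[
\cA_0:=\{X\in K_0,\ S\le1/p\}\quad\text{and}\quad\cA_1:=\{X\in D,\ S\ge1-1/p\}.
\]
Both have probability at least $e^{-9p}$. Let $\omega,\omega_0,\omega_1$ be the laws of $W$ given $\cA,\cA_0,\cA_1$, respectively.

The event $\cA$ is a convex condition on the log-concave pair $(X,S)$, so $\omega$ is log-concave by Pr\'ekopa's theorem. It satisfies \eqref{eq:defect} by Lemma \ref{lem:defect}. Let $\omega^*$ be given by Lemma \ref{lem:tilt} with $\eta=1/2$. From $H(\omega_i|\omega)\le9p$ we get $H(\omega_i|\omega^*)\le Cp$, so $W_2(\omega_i,\omega^*)\le Ca\sqrt p$ by \eqref{eq:T2}. It remains to note that $W_2(\omega_0,\nu_0)$ and $W_2(\omega_1,\nu)$ are at most $|b|/p\le C$.
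\end{proof}

\subsection{The decomposition}

For $b\in\cN$ put $p_b:=-\log\Pro(X\in K_b)$, and let $\cN':=\{b\in\cN:p_b\le4p\}$. Note that $0\in\cN'$ and $p_0\le1$.

\begin{proposition}\label{prop:pieces}
Let $p\ge1/\eps$ and $L:=C_4\eps^{-3/2}$. There are log-concave probability measures $\pi_b$, $b\in\cN'$, on $F$ with the following properties.
\begin{itemize}
\item[(a)] $\pi_b$ satisfies $\LSI(L)$, and $W_2(\pi_b,\nu_0)\le L\sqrt p$.
\item[(b)] If $\mu_F(B)\ge e^{-p}$, then $\pi_b(B-P_Fb)\ge\exp(p_b-p-C_5\eps p)$ for some $b\in\cN'$.
\item[(c)] For every $\nu$, the translate of $\nu$ by $P_Fb$ has entropy at most
\[
p_b+(1+2\eps)H(\nu|\pi_b)+C\eps p
\]
relative to $\mu_F$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\mu_b$ be the law of $P_F(X-b)$ given $X\in K_b$. It is log-concave, and it satisfies \eqref{eq:defect} by Lemma \ref{lem:defect} with $S=1$. Let $\pi_b:=\mu_b^*$ be given by Lemma \ref{lem:tilt} with $\eta=\eps$. Then $H(\mu_b|\pi_b)\le C\eps p$, so (a) follows from \eqref{eq:T2} and Lemma \ref{lem:shear}.

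For (b), Lemma \ref{lem:cover} gives $b\in\cN$ with
\[
\Pro(X\in K_b,\ P_FX\in B)\ge\frac{e^{-p}}{2(e^{\eps p}+1)}\ge e^{-p-3\eps p}.
\]
In particular $b\in\cN'$. The measure $\nu$ obtained by conditioning $\mu_b$ on $B-P_Fb$ has $H(\nu|\mu_b)\le p-p_b+3\eps p$. By \eqref{eq:compare}, $H(\nu|\pi_b)\le p-p_b+C\eps p$, which proves (b).

For (c), \eqref{eq:compare} gives $H(\nu|\mu_b)\le(1+2\eps)H(\nu|\pi_b)+C\eps p$. Moreover, the translate of $\mu_b$ by $P_Fb$ is at most $e^{p_b}\mu_F$.
\end{proof}

\section{Proof of auxiliary large deviation estimates}\label{sec:aux}

In this section $\eps\in(0,1/2]$ and $L\ge1/\eps$. The random vector $W\in\R^m$ has a log-concave law $\pi$ that satisfies $\LSI(L)$, and $\sigma^2:=m^{-1}\E|W-\E W|^2$. We show that on a random subspace the worst Lipschitz function and all linear functions have the same subgaussian constant, namely $\sigma$.

\begin{proposition}\label{prop:second}
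Let $1\le k\le\kappa\le c_0L^{-22}m$. With probability at least $1-e^{-3\kappa}$, a random $E\in\G_{m,k}$ has the following properties for all $0\le\lambda\le L\sqrt\kappa$.
\begin{itemize}
\item[(a)] Every $1$-Lipschitz function $f:E\to\R$ satisfies
\[
\log\E e^{\lambda(f(P_EW)-\E f(P_EW))}\le(\sigma^2+\eps^2)\lambda^2/2 .
\]
\item[(b)] For every unit vector $u\in E$, the function $\varphi(\lambda):=\log\E e^{\lambda\langle u,W-\E W\rangle}$ satisfies $|\varphi'(\lambda)-\sigma^2\lambda|\le\eps^2\lambda$.
\end{itemize}
\end{proposition}

\subsection{The Langevin flow}

We may assume that $\E W=0$. Put $h:=\eps^2/8$, and let $\tp=e^{-V}\mathrm dx$ be the convolution of $\pi$ with the Gaussian measure of covariance $hI$. Then $V$ is smooth, $0\le\nabla^2V\le h^{-1}I$, and $h^{-1}\le8L^2$. The measure $\tp$ satisfies $\LSI(\tL)$ with $\tL^2:=L^2+h$. Set
\[
T:=\tL^2\log(8\tL^2/\eps^2)\le CL^3 .
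\]

Let $U_t=\Phi_t(U_0)$ solve $\mathrm dU_t=-\nabla V(U_t)\dif t+\sqrt2\dif B_t$, and let $P_t$ be its semigroup. For each Brownian path the map $\Phi_t$ is smooth, and it is $1$-Lipschitz because $V$ is convex. Let $J_t$ be its Jacobian matrix at $U_0$. We write $\E_\nu$ for the expectation when $U_0$ has law $\nu$. The relative entropy between the corresponding law of $(U_0,B)$ and the stationary one is $H(\nu|\tp)$.

Define $j(t):=m^{-1}\E_{\tp}\Tr J_t$. Then
\[
mj(t)=\sum_{i}\int\langle\nabla x_i,\nabla P_tx_i\rangle\dif\tp=-\frac{\mathrm d}{\mathrm dt}\sum_i\int x_i\,P_tx_i\dif\tp .
\]
The spectral gap is at least $\tL^{-2}$, and $\sigma^2+h\le\tL^2$. So the spectral theorem gives
\begin{equation}\label{eq:j}
j\ge0,\qquad\sigma^2+h-\frac{\eps^2}{8}\le\int_0^Tj(t)\dif t\le\sigma^2+h .
\end{equation}

\begin{lemma}\label{lem:trace}
If $D:=H(\nu|\tp)\le m-1$ and $t\le T$, then
\[
\E_\nu\big|m^{-1}\Tr J_t-j(t)\big|\le CL^4\sqrt{(D+1)/m}.
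\]
\end{lemma}

\begin{proof}
Let $U$ start from $\nu$, and let $U'$ be a stationary solution driven by the same Brownian motion. By \eqref{eq:T2} we can couple the starting points so that $\E|U_0-U_0'|^2\le2\tL^2D$. Since $|U_t-U_t'|\le|U_0-U_0'|$, we have $\E|U_t|^2\le CL^2m$. Also
\[
\E|\nabla V(U_0')|^2=\E\Delta V(U_0')\le m/h.
\]
Put $\Psi:=\langle\nabla V(U_0),U_t\rangle$, and define $\Psi'$ from $U'$ in the same way. We compare $\Tr J_t$ with $\Psi$, then $\Psi$ with $\Psi'$, and finally $\Psi'$ with its mean.

For $|s|\le1/2$ and each Brownian path, $x\mapsto x+s\Phi_t(x)$ is a diffeomorphism of $\R^m$. Hence
\[
\int e^{-V(x+s\Phi_t(x))}\det\big(I+s\nabla\Phi_t(x)\big)\dif x=1 .
\]
The eigenvalues of $J_t$ have modulus at most $1$, so $\log\det(I+sJ_t)\ge s\Tr J_t-s^2m$. Together with $\nabla^2V\le h^{-1}I$ this yields
\[
\E_{\tp}\exp\Big(s(\Tr J_t-\Psi)-s^2m-\frac{s^2}{2h}|U_t|^2\Big)\le1 .
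\]
We use this for both signs of $s$, with $|s|=\frac12\sqrt{(D+1)/m}$. Then \eqref{eq:DV} gives
\[
\E_\nu|\Tr J_t-\Psi|\le\frac{D+\log2}{|s|}+C|s|L^4m\le CL^4\sqrt{(D+1)m}.
\]

Next,
\[
|\Psi-\Psi'|\le\big(h^{-1}|U_t|+|\nabla V(U_0')|\big)|U_0-U_0'|,
\]
so $\E|\Psi-\Psi'|\le CL^4\sqrt{Dm}$.

Finally, let $g(x):=\E\Phi_t(x)$. This map is $1$-Lipschitz and $\int|g|^2\dif\tp\le\tL^2m$. Integration by parts gives $\E\Psi'=\int\operatorname{div}g\dif\tp=mj(t)$. Given $U_0'$, the variance of $\Psi'$ is at most $2t|\nabla V(U_0')|^2$, by the local Poincar\'e inequality for $P_t$ \cite{BGL}. The conditional mean is $\langle\nabla V,g\rangle(U_0')$, and its gradient has norm at most $h^{-1}|g|+|\nabla V|$. By the Poincar\'e inequality for $\tp$,
\[
\operatorname{Var}\Psi'\le\frac{2Tm}{h}+2\tL^2\Big(\frac{\tL^2m}{h^2}+\frac mh\Big)\le CL^8m .
\]
The three estimates prove the lemma.
\end{proof}

\begin{lemma}\label{lem:compress}
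Let $1\le k\le\kappa$ and put
\[
\Delta_E:=\frac1T\int_0^T\big\|P_E\big(J_t-m^{-1}(\Tr J_t)I\big)P_E\big\|_{\rm op}\dif t .
\]
With probability at least $1-e^{-3\kappa}$, a random $E\in\G_{m,k}$ satisfies
\[
\E_\nu\Delta_E\le C\sqrt{(\kappa+H(\nu|\tp))/m}\qquad\text{for all }\nu.
\]
\end{lemma}

\begin{proof}
Let $Q$ be a fixed matrix with trace zero and $\|Q\|_{\rm op}\le2$. For unit vectors $u,v$, the function $O\mapsto\langle Ou,QOv\rangle$ on $\mathcal{SO}(m)$ is $4$-Lipschitz and has mean zero. Apply concentration to all pairs $u,v$ from a $1/4$-net of the sphere of $\R^k$. This shows that $\|P_EQP_E\|_{\rm op}>s$ with probability at most $2\cdot9^{2k}e^{-cms^2}$. Hence the average of $\exp(cm\|P_EQP_E\|_{\rm op}^2)$ over $E$ is at most $e^{Ck}$, with a smaller $c$.

By Jensen's inequality in $t$, Fubini's theorem and Markov's inequality, we get $\E_{\tp}e^{cm\Delta_E^2}\le e^{C\kappa}$ for all $E$ outside a set of measure $e^{-3\kappa}$. Now apply \eqref{eq:DV}.
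\end{proof}

\subsection{Proof of Proposition \ref{prop:second}}

Take $E$ as in Lemma \ref{lem:compress}. Let $g=f\circ P_E$, where $f$ is smooth and $1$-Lipschitz, and let $\nu$ have density $\rho\propto e^{\lambda g}$ with respect to $\tp$. The logarithmic Sobolev inequality gives
\[
D:=H(\nu|\tp)\le\tL^2\lambda^2/2\le L^4\kappa .
\]
Since $\nabla P_tg(x)=\E[J_t^{\mathsf T}\nabla g(U_t)\,|\,U_0=x]$, we have
\begin{align*}
\int(g-P_Tg)\dif\nu&=\int_0^T\!\!\int\langle\nabla\rho,\nabla P_tg\rangle\dif\tp\dif t\\
&=\lambda\int_0^T\E_\nu\langle J_t\nabla g(U_0),\nabla g(U_t)\rangle\dif t .
\end{align*}
Both gradients in the last expression lie in $\B_E$. By Lemmas \ref{lem:trace} and \ref{lem:compress}, replacing $J_t$ by $j(t)I$ changes it by at most
\[
\lambda T\cdot CL^6\sqrt{\kappa/m}\le C\lambda L^9\sqrt{\kappa/m}\le\lambda\eps^2/8,
\]
provided that $c_0$ is small. Furthermore, by \eqref{eq:T2},
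\[
\Big|\int P_Tg\dif\nu-\int g\dif\tp\Big|\le W_2(\nu P_T,\tp)\le\lambda\tL^2e^{-T/\tL^2}=\lambda\eps^2/8 .
\]
Let $\psi(\lambda):=\log\int e^{\lambda(g-\int g\dif\tp)}\dif\tp$, so that $\psi'(\lambda)=\int g\dif\nu-\int g\dif\tp$. We have shown that
\begin{equation}\label{eq:main}
\Big|\psi'(\lambda)-\lambda\int_0^Tj(t)\,\E_\nu\langle\nabla g(U_0),\nabla g(U_t)\rangle\dif t\Big|\le\frac{\lambda\eps^2}{4}.
\end{equation}

If $g=\langle u,\cdot\,\rangle$, then the inner product in \eqref{eq:main} equals $1$ and $\psi'(\lambda)=\varphi'(\lambda)+h\lambda$. So (b) follows from \eqref{eq:j}. For general $g$, \eqref{eq:j} and \eqref{eq:main} give
\begin{equation}\label{eq:psi}
\psi(\lambda)\le(\sigma^2+h+\eps^2/4)\lambda^2/2 .
\end{equation}

It remains to remove the smoothing. Let $f$ be any $1$-Lipschitz function on $E$, and let $W':=P_EW+\sqrt h\,G$, where $G$ is an independent standard Gaussian vector in $E$. Then $W'$ has law $P_E\tp$, and the law of $P_EW$ given $W'$ satisfies $\LSI(\sqrt h)$. The function $\bar f(w'):=\E[f(P_EW)\,|\,W'=w']$ is smooth, with gradient
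\[
h^{-1}\operatorname{Cov}\big(f(P_EW),P_EW\,\big|\,W'=w'\big).
\]
So it is $1$-Lipschitz by the Poincar\'e inequality. Moreover,
\[
\E\big[e^{\lambda f(P_EW)}\,\big|\,W'\big]\le e^{\lambda\bar f(W')+h\lambda^2/2}.
\]
Applying \eqref{eq:psi} to $\bar f$ proves (a). \hfill$\Box$

\section{Proof of the main results}\label{sec:proofs}

We generate $E$ by first choosing a random $F\in\G_{n,m}$ and then a random $k$-dimensional subspace of $F$. From now on $F$ is fixed and satisfies Lemma \ref{lem:F}.

\subsection{Proof of Theorem \ref{thm:sharp}}

It is enough to prove the theorem for $\eps$ below a small absolute constant, with $1\pm C\eps$ in place of $1\pm\eps$. Let $L=C_4\eps^{-3/2}$ and $\kappa:=\lfloor c_0L^{-22}m\rfloor$. The hypothesis allows us to assume $1\le k\le\eps^3\kappa$. In particular $\eps\ge1/n$. We abbreviate $\cC_p:=\cC_p(Y)$.

For every integer $p\in[\eps^{-2},\kappa]$ consider the measures $\nu_0$ and $\pi_b$, $b\in\cN'$, of Proposition \ref{prop:pieces}. They depend on $p$ and $F$, but not on $E$. Let $\sigma_b$ be the parameter $\sigma$ of $\pi_b$.

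Take an optimal coupling $(W,W_0)$ of $\pi_b$ and $\nu_0$. As a function of the rotation that defines $E$, the quantity $(\E|P_E(W-W_0)|^2)^{1/2}$ is $L\sqrt p$-Lipschitz, and its mean is at most $L\sqrt{pk/m}$. So with probability at least $1-e^{-3\kappa}$,
\begin{equation}\label{eq:close}
W_2(P_E\pi_b,P_E\nu_0)\le CL\sqrt{p\kappa/m}\le\eps\sqrt p .
\end{equation}
There are at most $2\kappa e^{\kappa/2}$ pairs $(p,b)$. Hence, with probability at least $1-Ce^{-\kappa}$, both \eqref{eq:close} and the conclusions of Proposition \ref{prop:second} hold for all of them. We fix such a subspace $E$.

Since $\nu_0\le\frac43\mu_F$ and $\mu_F$ is isotropic, the barycenter of $\nu_0$ has norm at most $2$. By \eqref{eq:close}, the barycenter of $P_E\pi_b$ has norm at most $3\eps\sqrt p$. In Steps 1--3, $p$ is an integer in $[\eps^{-2},\kappa]$.

\subsubsection*{Step 1: balls inside the Cram\'er body}
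We claim that for $b\in\cN'$ and $0\le q\le2p$,
\begin{equation}\label{eq:ball}
P_Eb+\sigma_b\sqrt{2q}\,\B_E\subset\cC_{p_b+q+C\eps p}+C\eps\sqrt p\,\B_E .
\end{equation}
Fix a unit vector $u\in E$ and put $\lambda:=\sqrt{2q}/(\sigma_b+2\eps)\le L\sqrt\kappa$. Let $\nu$ have density proportional to $e^{\lambda\langle u,w\rangle}$ with respect to $\pi_b$. By Proposition \ref{prop:second}(b),
\begin{gather*}
H(\nu|\pi_b)=\lambda\varphi'(\lambda)-\varphi(\lambda)\le(\sigma_b^2+3\eps^2)\lambda^2/2\le q,\\
\varphi'(\lambda)\ge(\sigma_b^2-\eps^2)\lambda\ge(\sigma_b-2\eps)\sqrt{2q}.
\end{gather*}
Translate $\nu$ by $P_Fb$ and project it onto $E$. By Proposition \ref{prop:pieces}(c), the barycenter of the resulting measure lies in $\cC_{p_b+q+C\eps p}$. Its inner product with $u$ is at least $\langle u,b\rangle+\sigma_b\sqrt{2q}-C\eps\sqrt p$. Comparing support functions gives \eqref{eq:ball}.

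\subsubsection*{Step 2: absorbing Euclidean errors}
By Proposition \ref{prop:inputs}(a), $|P_FX|\ge\sqrt m/2$ with probability at least $1/2$. As $\Pro(X\in K_0)\ge3/4$, the covariance matrix of $\nu_0$ has trace at least $cm$. Since $W_2(\pi_0,\nu_0)\le L\sqrt p$ is much smaller than $\sqrt m$, it follows that $\sigma_0\ge c$. Taking $b=0$ and $q=p$ in \eqref{eq:ball}, and using $\cC_{3p}\subset3\,\cC_p$, we obtain
\begin{equation}\label{eq:inner}
c\sqrt p\,\B_E\subset\cC_p .
\end{equation}

\subsubsection*{Step 3: part {\rm(i)} for $p\le\kappa$}
Let $\Pro(Y\in A)\ge1/2$, and let $B\subset E$ be any set with $\Pro(Y\in B)\ge e^{-p}$. We show that $B$ meets $A+(1+C\eps)\cC_p$.

Put $f:=\operatorname{dist}(\,\cdot\,,A)$. It vanishes with probability at least $1/2$, so $\E f(Y)\le C$ by Proposition \ref{prop:inputs}(a). By \eqref{eq:close}, $\int f\dif P_E\pi_b\le C\eps\sqrt p$ for every $b\in\cN'$.

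Proposition \ref{prop:pieces}(b) provides $b$ such that
\[
(P_E\pi_b)(B-P_Eb)\ge e^{-q},\qquad q:=p-p_b+C_5\eps p\in[0,2p].
\]
Apply \eqref{eq:DV} to $\lambda f$ and to $P_E\pi_b$ conditioned on $B-P_Eb$. Use Proposition \ref{prop:second}(a) with $\lambda=\sqrt{2q/(\sigma_b^2+\eps^2)}$, or let $\lambda\to0$ if $q=0$. This shows that the conditional mean of $f$ is at most
\[
C\eps\sqrt p+\sqrt{2q(\sigma_b^2+\eps^2)}\le\sigma_b\sqrt{2q}+C\eps\sqrt p .
\]
So some point of $B$ lies in $A+P_Eb+(\sigma_b\sqrt{2q}+C\eps\sqrt p)\B_E$. Since $p_b+q=p+C_5\eps p$, the inclusions \eqref{eq:ball} and \eqref{eq:inner} show that this set is contained in
\[
A+\cC_{(1+C\eps)p}+C\eps\sqrt p\,\B_E\subset A+(1+C\eps)\,\cC_p .
\]
Hence the complement of the right-hand side has probability less than $e^{-p}$. Non-integer values of $p$ are handled by rounding up.

\subsubsection*{Step 4: part {\rm(i)} for $p\ge\kappa$}
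Let $g$ be the density of $Y$ and let $\|g\|$ be its supremum. By log-concavity,
\[
g\big((1-\eps)y+\eps w\big)\ge g(y)^{1-\eps}g(w)^\eps\ge(g(y)/\|g\|)^{1-\eps}g(w).
\]
Substitute $(1-\eps)y+\eps w$ for the variable of integration in $\E e^{\langle\theta,Y\rangle}$ and use $\E e^{\eps\langle\theta,Y\rangle}\ge1$. This gives
\[
\exp\Lambda_Y^*\big((1-\eps)y\big)\le\eps^{-k}(\|g\|/g(y))^{1-\eps}.
\]
The first inequality for $g$, with $y$ tending to a maximizer, also gives $\int g^\eps\le\eps^{-k}\|g\|^{\eps-1}$. Therefore
\[
\E\exp\Lambda_Y^*((1-\eps)Y)\le\eps^{-2k}\le e^{\eps p}.
\]
By Markov's inequality, $Y\in(1+C\eps)\cC_p$ with probability at least $1-e^{-p}$.

The set $A$ contains a point $y_0$ with $|y_0|\le2\sqrt k\le2\eps\sqrt\kappa$. By \eqref{eq:inner}, $-y_0\in C\eps\,\cC_\kappa\subset C\eps\,\cC_p$. This completes the proof of (i).

\subsubsection*{Step 5: part {\rm(ii)}}
Let $A=\{y:\langle u,y\rangle\le t_0\}$, where $|u|=1$ and $t_0$ is the median of $\xi:=\langle u,Y\rangle$. Then $|t_0|\le2$. Let $t$ and $t_1$ be the maxima of $\langle u,\cdot\,\rangle$ over $\cC_p$ and $\cC_{(1-3\eps)p}$, respectively. For $p\ge2\eps^{-2}$, \eqref{eq:inner} gives $t\ge c/\eps$. Hence
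\[
t_1\ge(1-3\eps)t>t_0+(1-C\eps)t,
\]
and it suffices to show that $S(t_1)\le p$, where $S(s):=-\log\Pro(\xi>s)$.

We have $\Lambda_\xi^*(t_1)\le(1-3\eps)p$ and $t_1>t_0$, so $0<S(t_1)<\infty$. The function $S$ is convex, and it has a subgradient $\lambda>0$ at $t_1$. Thus $\xi$ is stochastically dominated by $t_1-S(t_1)/\lambda$ plus an exponential variable of rate $\lambda$. Evaluating the Laplace transform at $(1-\eps)\lambda$, we get
\[
(1-3\eps)p\ge\Lambda_\xi^*(t_1)\ge(1-\eps)S(t_1)-\log(1/\eps).
\]
Therefore $S(t_1)\le p$. \hfill$\Box$

\subsection{Proof of Corollary \ref{cor:LDP}}

By the Borel--Cantelli lemma, almost surely the conclusions of Theorem \ref{thm:sharp} hold for every rational $\eps$ and all large $n$. Fix $t'<t<t''$ so close to $t$ that $0<\mathcal I(t')\le\mathcal I(t'')<\infty$. Choose $\eps$ with $(1+\eps)t'\le t\le(1-\eps)t''$.

For $p=\mathcal I_n(t')-1$, every point of $\cC_p(Y^{(n)})$ has norm less than $t'$. Part (i), applied to the sets $\{f\le\operatorname{Med}f\}$, gives $\alpha_n(t)\le e^{-p}$.

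For $p=\mathcal I_n(t'')+1$, some linear functional of norm one reaches the value $t''$ on $\cC_p(Y^{(n)})$. Part (ii) gives $\alpha_n(t)\ge e^{-p}$.

Now let $n\to\infty$ and then $t',t''\to t$. \hfill$\Box$

\subsection{Proof of Theorem \ref{thm:LW}}

Inequality \eqref{eq:CI} passes to projections, so it suffices to prove it for $E=F$. We use Section \ref{sec:pieces} with $\eps=1/2$. Write $\mu:=\mu_F$ and $Z_q':=P_FZ_q$.

Let $q\ge1$ and $\mu(B)\ge e^{-q}$. We first construct compactly supported probability measures $\nu,\nu'$ and a coupling $(U,U')$ of them such that
\begin{equation}\label{eq:coupling}
\nu(B)=1,\qquad\nu\le4e^q\mu,\qquad\nu'\le\tfrac43\mu,\qquad\E\|U-U'\|_{Z_q'}^2\le C .
\end{equation}

Suppose that $q\le m$, and put $p:=\lceil q\rceil$. By Lemma \ref{lem:cover} there are disjoint sets $D_b\subset K_b\cap P_F^{-1}(B)$, $b\in\cN$, of total probability at least $e^{-q}/2$. Discard those of probability less than $e^{-8p}$. The remaining ones have total probability at least $e^{-q}/4$. Let $\nu$ be the law of $P_FX$ given that $X$ lies in one of them, and let $\nu':=\nu_0$. Mix the couplings provided by Lemma \ref{lem:shear}. Since $P_Fb\in CZ_q'$ and \eqref{eq:F2} holds, we obtain \eqref{eq:coupling}.

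Suppose that $q>m$. A $1/2$-net of the polar of $Z_q'$ with at most $5^m$ points shows that $\E\|P_FX\|_{Z_q'}^q\le10^q$. Hence $\mu(10e^2Z_q')\ge1-e^{-2q}$. We let $\nu'$ and $\nu$ be $\mu$ conditioned on $10e^2Z_q'$ and on $B\cap10e^2Z_q'$, respectively. Then every coupling satisfies \eqref{eq:coupling}.

Now choose a smooth, strongly convex norm $\|\cdot\|$ within a factor $2$ of $\|\cdot\|_{Z_q'}$, and let $(U,U')$ be the optimal coupling of $\nu,\nu'$ for the cost $\|\cdot\|^2$. By \eqref{eq:coupling}, the event $\{U'-U\in C_6Z_q'\}$ has probability at least $9/10$ for a suitable $C_6$. In particular,
\begin{equation}\label{eq:half}
\mu(B+C_6Z_q')\ge\tfrac34\cdot\tfrac9{10}>\tfrac12 .
\end{equation}
Conditioned on this event, the coupling is optimal between its new marginals. These are bounded by $5e^q\mu$ and $2\mu$. Proposition \ref{prop:displ} therefore gives
\begin{equation}\label{eq:grow}
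\mu(B+sC_6Z_q')\ge e^{-(1-s)q-2}\qquad(0\le s\le1).
\end{equation}

Finally, let $p\ge2$ and $\mu(A)\ge1/2$. Let $B$ be the complement of $A+C_7Z_p'$, with $C_7$ large. Since $Z_p'$ is symmetric, $B+C_7Z_p'$ is disjoint from $A$. We may assume that $\mu(B)=e^{-q}>0$.

If $q\le2p$, then \eqref{eq:half}, applied at level $2p$, gives $\mu(B+C_7Z_p')>1/2$. This is impossible, so $q>2p$. With $s:=2p/q$ we have $sC_6Z_q'\subset C_7Z_p'$, and \eqref{eq:grow} yields
\[
1-\mu(A)\ge e^{-q+2p-2}\ge e^p\mu(B).
\]
This is \eqref{eq:CI}. For symmetric log-concave vectors, \eqref{eq:CI} implies \eqref{eq:IC} with another absolute constant, by \cite[Section 3]{LW}. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{APT} D.~Alonso-Guti\'errez, J.~Prochno and C.~Th\"ale, \emph{Large deviations for high-dimensional random projections of $\ell_p^n$-balls}, Adv. in Appl. Math. 99 (2018), 1--35.

\bibitem{APT2} D.~Alonso-Guti\'errez, J.~Prochno and C.~Th\"ale, \emph{Large deviations, moderate deviations, and the KLS conjecture}, J. Funct. Anal. 280 (2021), 108779.

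\bibitem{AGM} S.~Artstein-Avidan, A.~Giannopoulos and V.~Milman, \emph{Asymptotic Geometric Analysis, Part I}, Amer. Math. Soc., 2015.

\bibitem{BGL} D.~Bakry, I.~Gentil and M.~Ledoux, \emph{Analysis and Geometry of Markov Diffusion Operators}, Springer, 2014.

\bibitem{BKL} P.~Bizeul, B.~Klartag and J.~Lehec, \emph{Presenting a proof of the Kannan--Lov\'asz--Simonovits conjecture}, arXiv:2610.05474.

\bibitem{Bra} S.~Brazitikos, \emph{A quantitative reverse Harg\'e inequality and applications in convex geometry}, arXiv:2612.43060.

\bibitem{BGVV} S.~Brazitikos, A.~Giannopoulos, P.~Valettas and B.-H.~Vritsiou, \emph{Geometry of Isotropic Convex Bodies}, Amer. Math. Soc., 2014.

\bibitem{EL} R.~Eldan and J.~Lehec, \emph{Bounding the norm of a log-concave vector via thin-shell estimates}, in: Geometric Aspects of Functional Analysis, Lecture Notes in Math. 2116, Springer, 2014, 107--122.

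\bibitem{GKR} N.~Gantert, S.~S.~Kim and K.~Ramanan, \emph{Large deviations for random projections of $\ell^p$ balls}, Ann. Probab. 45 (2017), 4419--4476.

\bibitem{KLR} S.~S.~Kim, Y.-T.~Liao and K.~Ramanan, \emph{An asymptotic thin shell condition and large deviations for random multidimensional projections}, Adv. in Appl. Math. 134 (2022), 102306.

\bibitem{Klartag} B.~Klartag, \emph{A central limit theorem for convex sets}, Invent. Math. 168 (2007), 91--131.

\bibitem{LW} R.~Lata{\l}a and J.~O.~Wojtaszczyk, \emph{On the infimum convolution inequality}, Studia Math. 189 (2008), 147--187.

\bibitem{Milman} E.~Milman, \emph{Isoperimetric and concentration inequalities: equivalence under curvature lower bound}, Duke Math. J. 154 (2010), 207--239.

\bibitem{Ohta} S.~Ohta, \emph{Finsler interpolation inequalities}, Calc. Var. Partial Differential Equations 36 (2009), 211--249.

\bibitem{OAI} OpenAI, \emph{A dimension-free logarithmic Sobolev inequality for subgaussian log-concave measures}, preprint, September 2026, github.com/openai/math.

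\bibitem{SZ} Z.~Song and X.~Zhang, \emph{An $O(1)$ bound for the KLS constant}, arXiv:2610.01447v2.

\bibitem{UZ} A.~S.~\"Ust\"unel and M.~Zakai, \emph{Transformation of Measure on Wiener Space}, Springer, 2000.

\bibitem{Ver} R.~Vershynin, \emph{High-Dimensional Probability}, Cambridge Univ. Press, 2018.

\bibitem{Zhang} H.~Zhang, \emph{Weak and strong moments of log-concave measures}, arXiv:2611.18867.

\end{thebibliography}

\end{document}
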